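\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Id}{{\rm Id}}
\newcommand{\p}{\partial}
\newcommand{\m}{\langle m\rangle}
\newcommand{\Lm}{\langle\Lambda_m\rangle}
\newcommand{\Div}{\mathop{\rm div}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\pp}{{\rm P}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\tS}{\widetilde{S}}

\begin{document}

\title{Spatially quasi-periodic Euler flows:\\ the sharp regularity threshold and global existence in the plane}
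\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly in which of the Sobolev spaces $Q^{l,s}_\Om$, $l\ge 0$, of quasi-periodic vector fields on $\R^n$ with $M>n$ basic frequencies the Euler equation is well posed. If $s>1+\max\{\frac M2-l,\frac{M-n}{2}\}$, it is locally well posed and obeys a Beale--Kato--Majda criterion. For $n=2$ the solutions are then global and their norms grow at most double exponentially. In all the other spaces of the scale, the borderline ones included, generic initial data admit no solution.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The velocity $u$ and the pressure $\pp$ of an ideal incompressible fluid in $\R^n$, $n\ge 2$, satisfy
\begin{equation}\label{eq:euler}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u=-\nabla\pp,\quad\Div u=0,\\
u|_{t=0}=u_0.
\end{array}
\right.
\end{equation}
Sun and Topalov \cite{SunTopalov} introduced a scale $Q^{l,s}_\Om$ of spaces of quasi-periodic vector fields with $M$ basic frequencies. They proved that \eqref{eq:euler} is locally well posed in $Q^{l,s}_\Om$ when $l\ge 2$ is an integer and $s>\frac M2+1$. Here we find the necessary and sufficient condition on $(l,s)$ for their conclusion to hold, and we show that the life span of the solutions is governed by the vorticity alone.

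Fix $M>n$, put $d:=M-n$, and let $\Om:\R^n\to\R^M$ be an injective linear map whose image projects to a dense subset of $\T^M=\R^M/\Z^M$. (The case $M=n$ is the classical periodic one.) By density, $\Lambda_m:=2\pi\Om^Tm$ is non-zero for $m\in\Z^M\setminus\{0\}$. A {\em quasi-periodic} function is a function $x\mapsto F(\Om x)$ with $F\in C(\T^M)$. It determines $F$, and we identify the two. Thus all our functions live on $\T^M$. If $D$ is the gradient in $\theta\in\T^M$, the gradient in \eqref{eq:euler} becomes $\nabla=(\p_1,\dots,\p_n):=\Om^TD$, and $\Div$ and $\Delta$ are understood accordingly. These operators act along the {\em leaves} $\theta+\Om(\R^n)$. We write $|\cdot|_\infty$ for the supremum norm, and $\|\cdot\|_0$, $(\cdot,\cdot)_0$ for the norm and the scalar product of $L^2=L^2(\T^M)$.

\medskip

\noindent{\em The spaces $Q^{l,s}_\Om$:} For $l,s\in\R$ let $Q^{l,s}_\Om$ be the Hilbert space of real distributions on $\T^M$, scalar or vector valued, such that
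\[
\|f\|_{l,s}^2:=\sum_{m\in\Z^M}|\widehat f_m|^2\Lm^{2l}\m^{2s}<\infty,\qquad\langle\xi\rangle:=\sqrt{1+|\xi|^2}.
\]
For integer $l\ge 0$ and $s>M/2$ these are the spaces of \cite{SunTopalov}. For real $l\ge 0$ set
\begin{equation}\label{eq:threshold}
s_*(l):=1+\max\Big\{\frac M2-l,\,\frac{M-n}{2}\Big\}.
\end{equation}
The space $Q^{l,s}_\Om$ consists of continuous, hence quasi-periodic, functions exactly when $s>s_*(l)-1$. It is contained in $C^1(\T^M)$ exactly when $s>s_*(l)$ (see Lemma \ref{lem:trace} and Remark \ref{rem:no_embedding}).

Let $\Pi$ be the Leray projection: it replaces $\widehat u_m$, $m\ne 0$, by its component orthogonal to $\Lambda_m$ and leaves $\widehat u_0$ unchanged.

\begin{Def}\label{def:solution}
Let $l\ge 0$ and $s>s_*(l)-1$. A {\em solution in $Q^{l,s}_\Om$} on a compact interval $I\ni 0$ is a divergence free field $u\in C(I,L^2)$ such that $\sup_I\|u(t)\|_{l,s}<\infty$ and
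\begin{equation}\label{eq:leray}
u(t)=u_0-\int_0^t\Pi(u\cdot\nabla u)\,dt',\quad t\in I.
\end{equation}
\end{Def}

\noindent Here $u$ is bounded, $s>0$ and $l+s>M/2>1$, so the integrand is bounded in $L^2$. Equation \eqref{eq:leray} is \eqref{eq:euler} with the mean zero pressure $\pp=-\sum_{j,k}\Delta^{-1}\p_j\p_k(u_ju_k)$. Conversely, \eqref{eq:euler} with any quasi-periodic pressure implies \eqref{eq:leray}, since $\Pi\nabla\pp=0$. Our first result is the following.

\begin{Th}\label{th:local}
Let $l\ge 0$ and $s>s_*(l)$ be real. There is $c>0$ such that for $\rho>0$, $T:=c/\rho$, and every divergence free $u_0$ with $\|u_0\|_{l,s}<\rho$, equation \eqref{eq:euler} has a unique solution in $Q^{l,s}_\Om$ on $[-T,T]$. It satisfies
\[
u\in C\big([-T,T],Q^{l,s}_\Om\big)\cap C^1\big([-T,T],Q^{l-1,s}_\Om\big),\qquad\pp\in C\big([-T,T],Q^{l+1,s}_\Om\big),
\]
and $u$ and $\pp$ depend continuously on $u_0\in Q^{l,s}_\Om$ in these spaces.
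\end{Th}

Since $n\ge 2$, we have $s_*(l)\le M/2$ for $l\ge 1$. Thus the theorem applies to every space of \cite{SunTopalov} with $l\ge 1$.

\medskip

\noindent{\em The life span:} Let $\om:=(\p_ju_k-\p_ku_j)_{j,k}$ be the vorticity. It contains no derivatives across the leaves. Nevertheless, it controls the whole norm $\|u\|_{l,s}$.

\begin{Th}\label{th:bkm}
Let $l\ge 0$, $s>s_*(l)$, and let $(-T_1,T_2)$ be the maximal interval of existence of a solution in $Q^{l,s}_\Om$. There is $C=C(\Om,l,s)$ such that for $0\le T<T_2$,
\begin{equation}\label{eq:bkm}
\log\big(e+\|u(T)\|_{l,s}\big)\le C\log^2\big(e+\|u_0\|_{l,s}\big)\exp\Big(C\int_0^T\big(1+|\om(t)|_\infty\big)\,dt\Big).
\end{equation}
In particular, $T_2<\infty$ implies $\int_0^{T_2}|\om(t)|_\infty\,dt=\infty$. The same holds for negative times, and the maximal interval is the same for all such pairs $(l,s)$ with $u_0\in Q^{l,s}_\Om$.
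\end{Th}

\begin{Coro}\label{coro:global}
If $n=2$, $l\ge 0$ and $s>s_*(l)$, then the Euler equation is globally well posed in $Q^{l,s}_\Om$. Moreover, $\|u(t)\|_{l,s}\le\exp\big(Ce^{C|t|}\big)$ for $t\in\R$, where $C$ depends only on $\Om$, $l$, $s$ and a bound for $\|u_0\|_{l,s}$.
\end{Coro}

\noindent{\em The remaining spaces:} At and below the threshold even existence fails.

\begin{Th}\label{th:ill}
Let $l\ge 0$ and $s_*(l)-1<s\le s_*(l)$. In the space of divergence free fields in $Q^{l,s}_\Om$ there is a dense $G_\delta$-set of initial data for which \eqref{eq:euler} has no solution in $Q^{l,s}_\Om$ on $[0,T]$, and none on $[-T,0]$, for any $T>0$.
\end{Th}

Hence, among the spaces $Q^{l,s}_\Om$, $l\ge 0$, that consist of quasi-periodic fields, {\em the Euler equation is well posed precisely in those contained in $C^1(\T^M)$}. Smoothness in the physical variable $x$ is not enough. If $\frac d2<s\le\frac d2+1$, then $Q^{l,s}_\Om\subseteq C^k_b(\R^n)$ for any given $k$ once $l$ is large, and yet Theorem \ref{th:ill} applies. For example, let $n=2$, $M=4$ and $l\ge 1$. Then the equation is globally well posed for $s>2$ and ill posed for $1<s\le 2$, while \cite{SunTopalov} gives local solutions for $s>3$ and integer $l\ge 2$.

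\medskip

\noindent{\em Related work and discussion:} The closest work is \cite{SunTopalov}. Its proof is Lagrangian and also gives the analyticity of the particle trajectories, which we do not study here. We know of no later improvement of its well-posedness theorem. Energy methods on the torus have since been applied to quasi-periodic data for the Benjamin--Ono equation \cite{AA} and for water waves \cite{IWZ}. The latter paper uses a Littlewood--Paley decomposition along the leaves, as we do. For $l=0$, Theorem \ref{th:local} needs only the classical energy method \cite{Kato}.

Much is known about non-decaying solutions viewed as functions on $\R^n$. There is a local theory in Besov and uniformly local Sobolev spaces \cite{PP,ACEK}, global existence in the plane \cite{Serfati,CK}, and a version \cite{CW} of the criterion of Beale, Kato and Majda \cite{BKM}. Almost-periodicity is propagated \cite{TTY,SaTa}. These results do not address the Sobolev regularity across the leaves measured by $s$, which is the subject of Theorem \ref{th:bkm} and Corollary \ref{coro:global}. To reach it we bound $Du$ through the linearized equation on the leaves, and insert the bound in an energy estimate that is uniform under separate rescalings along and across the leaves. The paraproduct and commutator arguments are adapted from standard ones \cite{BCD}. The use of frequency weights to prove continuity follows \cite{KT}.

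For decaying or periodic data, ill-posedness in critical Sobolev spaces is due to Bourgain and Li \cite{BL}; see also \cite{EJ,JK}, and \cite{CMO,Luo} for supercritical spaces. We borrow from \cite{BL} the scheme of first creating a large Lagrangian deformation and then adding an oscillatory perturbation. Our deformation has a different origin: neighboring leaves slide past each other, much as the layers of the shear flows in \cite{BT} do, while the deformation within each leaf stays small. For this reason one argument covers all dimensions and both branches of \eqref{eq:threshold}. The perturbation is a wave packet of the kind used in \cite{FV}. Baire's theorem was recently applied to small scale creation for the Euler equation in \cite{AS}.

\medskip

\noindent{\em Organization of the paper:} Section \ref{sec:spaces} contains product and trace estimates, and Section \ref{sec:apriori} the a priori estimates. Theorems \ref{th:local} and \ref{th:bkm} are proved in Section \ref{sec:well}, and Theorem \ref{th:ill} in Section \ref{sec:ill}. Two technical proofs are placed in the Appendix.

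\section{Estimates in spaces of quasi-periodic functions}\label{sec:spaces}
In this section all functions are smooth on $\T^M$; the estimates in $Q^{l,s}_\Om$ then extend by density. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$.

\medskip

\noindent{\em Dyadic decompositions:} Let $L:\R^k\to\R^M$ be any linear map and $\nabla_L:=L^TD$. We call $\xi=2\pi L^Tm$ the frequency of $e^{2\pi i(m,\theta)}$. Fix a radial $\chi\in C^\infty_c(\R^k,[0,1])$ with $\chi=1$ for $|\xi|\le 1$ and $\chi=0$ for $|\xi|\ge 2$. For $q\ge 0$ let $S_q$ be the Fourier multiplier with symbol $\chi(2^{-q}\xi)$. Put $S_q:=0$ for $q<0$ and $\Delta_q:=S_q-S_{q-1}$.

A multiplier with symbol $a(2^{-q}\xi)$, $a\in C^\infty_c(\R^k)$, has the form
\begin{equation}\label{eq:kernel}
f\mapsto\int_{\R^k}2^{qk}\check a(2^qh)f(\cdot-Lh)\,dh,
\end{equation}
where $\check a$ is a Schwartz function. Call a norm on $C^\infty(\T^M)$ {\em invariant} if it is continuous and translation invariant. The operator \eqref{eq:kernel} is bounded by $\|\check a\|_{L^1}$ in every invariant norm. Hence in such a norm $S_q$ and $\Delta_q$ are uniformly bounded, $\|\nabla_LS_qf\|\lesssim 2^q\|S_qf\|$, and $\|\nabla_L\Delta_qf\|\approx 2^q\|\Delta_qf\|$ for $q\ge 1$. The constants do not depend on $L$.

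We will use the decomposition
\begin{equation}\label{eq:bony}
fg=\sum_{p\ge 0}\big(S_pf\,\Delta_pg+\Delta_pf\,S_{p-1}g\big),
\end{equation}
in which $\Delta_q$ annihilates the terms with $p<q-2$. A {\em weight} is a positive sequence $(\mu_q)_{q\ge 0}$ whose ratios $\mu_{q+1}/\mu_q$ lie in a compact subset of $(1,\infty)$. By Young's inequality,
\begin{equation}\label{eq:young}
\Big\|\Big(\mu_q\sum_{p\ge q-2}|x_p|\Big)_q\Big\|_{\ell^j}\lesssim\big\|(\mu_px_p)_p\big\|_{\ell^j},\quad j=1,2.
\end{equation}
The following commutator estimate is proved in the Appendix.

\begin{Lem}\label{lem:commutator}
Let $\|\cdot\|_A$, $\|\cdot\|_B$ be invariant norms with $\|fg\|_A\le C_0\|f\|_B\|g\|_A$. Then for $v:\T^M\to\R^k$, with a constant depending only on $k$ and $C_0$,
\[
\big\|[\Delta_q,v\cdot\nabla_L]g\big\|_A\lesssim\|\nabla_Lv\|_B\sum_{|p-q|\le 2}\|\Delta_pg\|_A+\sum_{p\ge\max\{1,q-2\}}b_p.
\]
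Here $b_p$ is the maximum of $\|\Delta_pv\cdot\nabla_L\Sigma g\|_A$ over the operators $\Sigma=S_j$ and $\Sigma=\Delta_iS_j$ with $i\ge 0$, $j\le p+2$. In particular,
\begin{equation}\label{eq:b_p}
b_p\lesssim\|\Delta_pv\|_A\min\big\{\|\nabla_Lg\|_B,\,2^p\|g\|_B\big\}.
\end{equation}
\end{Lem}

\noindent{\em Uniformly local norms on the leaves:} From now on $S_q$ and $\Delta_q$ correspond to $L=\Om$. With $\gamma(x):=\langle x\rangle^{-n-1}$ define the invariant norms
\[
\|f\|_\ul^2:=\sup_{\theta\in\T^M}\int_{\R^n}|f(\theta+\Om x)|^2\gamma(x)\,dx,\qquad
\|f\|_{Y^r}:=\sum_{q\ge 0}2^{qr}\|\Delta_qf\|_\ul.
\]
Clearly $\|f\|_\ul\lesssim|f|_\infty$ and $\|fg\|_\ul\le|f|_\infty\|g\|_\ul$. Since $\Delta_q=S_{q+1}\Delta_q$, formula \eqref{eq:kernel} and the Cauchy--Schwarz inequality give
$|\Delta_qg(\theta)|^2\lesssim 2^{qn}\int|\Delta_qg(\theta+\Om x)|^2\gamma(x)\,dx$.
Taking the supremum, or multiplying by $|f(\theta)|^2$ and integrating over $\T^M$, we get
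\begin{equation}\label{eq:bernstein}
|\Delta_qg|_\infty\lesssim 2^{qn/2}\|\Delta_qg\|_\ul,\qquad
\|f\,\Delta_qg\|_0\lesssim 2^{qn/2}\|f\|_\ul\|\Delta_qg\|_0.
\end{equation}
The first inequality, \eqref{eq:bony} and \eqref{eq:young} show that for $r\ge n/2$,
\begin{equation}\label{eq:moser}
|f|_\infty\lesssim\|f\|_{Y^r},\qquad\|fg\|_{Y^r}\lesssim|f|_\infty\|g\|_{Y^r}+|g|_\infty\|f\|_{Y^r}.
\end{equation}
Put $(f,g)_{(l)}:=\sum_q2^{2ql}(\Delta_qf,\Delta_qg)_0$ for $l>0$, and $(f,g)_{(0)}:=(f,g)_0$. The corresponding norm $\|\cdot\|_{(l)}$ is equivalent to $\|\cdot\|_{l,0}$.

\begin{Lem}\label{lem:multiplier}
Let $l\ge 0$ and $r>\max\{l,n/2\}$. With constants independent of $\Om$,
\begin{itemize}
\item[(i)] $\|fg\|_{l,0}\lesssim\|f\|_{Y^r}\|g\|_{l,0}$;
\item[(ii)] $|(v\cdot\nabla g,g)_{(l)}|\lesssim\|\nabla v\|_{Y^r}\|g\|_{l,0}^2$ if $\Div v=0$.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:multiplier}]
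For $l=0$, item (i) follows from \eqref{eq:moser} and the left side of (ii) vanishes. Let $l>0$. If $\Sigma$ is one of the operators in the definition of $b_p$, then by \eqref{eq:bernstein},
\begin{equation}\label{eq:high-low}
\|f\,\Sigma g\|_0+2^{-p}\|f\,\nabla\Sigma g\|_0\lesssim\|f\|_\ul\sum_{j\le p+3}2^{jn/2}\|\Delta_jg\|_0\lesssim 2^{p(r-l)}\|f\|_\ul\|g\|_{l,0}.
\end{equation}
Thus the $L^2$-norm of the $p$-th term in \eqref{eq:bony} is at most a constant times
$|f|_\infty\|\Delta_pg\|_0+2^{p(r-l)}\|\Delta_pf\|_\ul\|g\|_{l,0}$, and (i) follows from \eqref{eq:young} with $\mu_q=2^{ql}$.

Since $\Div v=0$, we have $(v\cdot\nabla g,g)_{(l)}=\sum_q2^{2ql}([\Delta_q,v\cdot\nabla]g,\Delta_qg)_0$. Apply Lemma \ref{lem:commutator} with $A=L^2$ and $B=L^\infty$. By \eqref{eq:high-low}, $2^{pl}b_p\lesssim 2^{pr}\|\Delta_p\nabla v\|_\ul\|g\|_{l,0}$ for $p\ge 1$. Now (ii) follows from \eqref{eq:young}.
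\end{proof}

Fix a linear map $\Xi:\R^d\to\R^M$ such that $(\Om,\Xi):\R^n\times\R^d\to\R^M$ is invertible, and set $\eta_m:=2\pi\Xi^Tm$. The points $(\Lambda_m,\eta_m)$ form a lattice of full rank in $\R^n\times\R^d$. For $k\in\Z^n$ let $I_k:=\{m\,|\,\Lambda_m\in k+[0,1)^n\}$. Then, uniformly in $k$,
\begin{equation}\label{eq:count}
\#\{m\in I_k\,|\,|\eta_m|\le b\}\lesssim b^d,\quad b\ge 1.
\end{equation}

\begin{Lem}\label{lem:trace}
We have $\|f\|_\ul^2\lesssim\sum_{k\in\Z^n}\big(\sum_{m\in I_k}|\widehat f_m|\big)^2$. If $s>d/2$ and $r<l+s-d/2$, then $\|f\|_{Y^r}\lesssim\|f\|_{l,s}$. In particular, $Q^{l,s}_\Om\subseteq C(\T^M)$ for $l\ge 0$ and $s>s_*(l)-1$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
Put $A_k:=\sum_{m\in I_k}|\widehat f_m|$. All derivatives of $\gamma$ are integrable, so $|\widehat\gamma(\xi)|\lesssim\langle\xi\rangle^{-n-1}$. Expanding the square we obtain
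\[
\|f\|_\ul^2\lesssim\sum_{k,k'}A_kA_{k'}\langle k-k'\rangle^{-n-1}\lesssim\sum_kA_k^2.
\]
On $I_k$ we have $\m\approx\langle k\rangle+|\eta_m|$. Hence \eqref{eq:count} gives $\sum_{m\in I_k}\m^{-2s}\lesssim\langle k\rangle^{d-2s}$ for $s>d/2$. By the Cauchy--Schwarz inequality, $\|\Delta_qf\|_\ul\lesssim 2^{-q(l+s-d/2)}\|f\|_{l,s}$, which proves the second claim. For the last one take $r=n/2$ and use \eqref{eq:moser}.
\end{proof}

The condition $s>s_*(l)$ says exactly that there is $r$ with
\begin{equation}\label{eq:r}
\max\{l,n/2\}<r<l+s-1-d/2.
\end{equation}
For such $r$, Lemma \ref{lem:trace} yields
\begin{equation}\label{eq:embedding}
\|u\|_{Y^{r+1}}+\|Du\|_{Y^r}\lesssim\|u\|_{l,s}.
\end{equation}

\medskip

\noindent{\em Regularity across the leaves:} For $\varepsilon>0$ denote by $\tS_q$, $\tD_q$ the operators that correspond to $L=(\Om,\varepsilon\,\Id):\R^{n+M}\to\R^M$, so that $\nabla_L=(\nabla,\varepsilon D)$. Given a weight $\mu$, set
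\[
(f,g)_\mu:=\sum_{q\ge 0}\mu_q^2\,(\tD_qf,\tD_qg)_{(l)},\qquad\|f\|_\mu^2:=(f,f)_\mu.
\]
This scalar product is diagonal in the Fourier basis. If $\mu_q=2^{qs}$, then, uniformly in $\Om$ and $\varepsilon$,
\begin{equation}\label{eq:mu-norm}
\|f\|_\mu^2\approx\sum_m|\widehat f_m|^2\Lm^{2l}\big(1+|\Lambda_m|+\varepsilon|m|\big)^{2s}.
\end{equation}
For $\varepsilon=1$ this is equivalent to $\|f\|_{l,s}^2$.

For divergence free $v$ and $w$, with Jacobian matrices $[dv]$ and $[dw]$ along the leaves, put
\begin{equation}\label{eq:PP}
\PP(v,w):=(\Id-\Pi)(v\cdot\nabla w)=\nabla\Delta^{-1}\sum_{j,k}\p_j\p_k(v_jw_k)=\nabla\Delta^{-1}\tr\big([dv][dw]\big).
\end{equation}
This field has mean zero and is symmetric in $v$ and $w$.

\begin{Prop}\label{prop:algebra}
Let $l\ge 0$ and $s>s_*(l)$. Then $\|fg\|_{l,s}\lesssim\|f\|_{l,s}\|g\|_{l,s}$, and $\|\PP(v,w)\|_{l,s}\lesssim\|v\|_{l,s}\|w\|_{l,s}$ for divergence free $v$, $w$.
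\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
Take $\varepsilon=1$ and $r$ as in \eqref{eq:r}. By \eqref{eq:bony} and symmetry,
\[
\PP(v,w)=\sum_p\big(\PP(\tD_pw,\tS_pv)+\PP(\tD_pv,\tS_{p-1}w)\big).
\]
Since $\Id-\Pi$ does not increase $\|\cdot\|_{l,0}$, Lemma \ref{lem:multiplier} (i) gives
\[
\|\tD_q\PP(v,w)\|_{l,0}\lesssim\sum_{p\ge q-2}\big(\|\nabla v\|_{Y^r}\|\tD_pw\|_{l,0}+\|\nabla w\|_{Y^r}\|\tD_pv\|_{l,0}\big).
\]
In the same way $\|\tD_q(fg)\|_{l,0}\lesssim\sum_{p\ge q-2}(\|f\|_{Y^r}\|\tD_pg\|_{l,0}+\|g\|_{Y^r}\|\tD_pf\|_{l,0})$. It remains to use \eqref{eq:young} and \eqref{eq:embedding}.
\end{proof}

\section{A priori estimates}\label{sec:apriori}
We begin with the energy estimate. Its uniformity in $\Om$ and $\varepsilon$ will be needed in the proof of Theorem \ref{th:bkm}.

\begin{Prop}\label{prop:energy}
Let $l\ge 0$, $r>\max\{l,n/2\}$, and let $\mu$ be a weight. For smooth divergence free $u$,
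\[
|(u\cdot\nabla u,u)_\mu|\le C\big(\|\nabla u\|_{Y^r}+\varepsilon\|Du\|_{Y^r}\big)\|u\|_\mu^2,
\]
where $C$ depends only on $n$, $M$, $l$, $r$ and $\mu$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Write $\tD_q(u\cdot\nabla u)=u\cdot\nabla\tD_qu+[\tD_q,u\cdot\nabla]u$. The contribution of the first term is bounded by Lemma \ref{lem:multiplier} (ii). For the second, note that $u\cdot\nabla=(u,0)\cdot\nabla_L$ with $L=(\Om,\varepsilon\,\Id)$. By Lemma \ref{lem:multiplier} (i) we may apply Lemma \ref{lem:commutator} with $A=Q^{l,0}_\Om$ and $B=Y^r$. This gives
\[
\big\|[\tD_q,u\cdot\nabla]u\big\|_{l,0}\lesssim\|\nabla_Lu\|_{Y^r}\sum_{p\ge q-2}\|\tD_pu\|_{l,0},
\]
and \eqref{eq:young} completes the proof.
\end{proof}

In the rest of this section $u\in C^\infty([0,T]\times\T^M)$ is a solution of \eqref{eq:leray}. Let $\Phi_t$ be the flow of the vector field $\Om u$ on $\T^M$. It preserves the Lebesgue measure, and $D_t:=\p_t+u\cdot\nabla$ is the derivative along its trajectories. Let $\nu\in\R^M$ be constant, $\p_\nu:=\nu\cdot D$ and $w:=\p_\nu u$. Then $\Div w=0$ and
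\begin{equation}\label{eq:linearized}
D_tu=\PP(u,u),\qquad D_tw=G:=2\PP(w,u)-w\cdot\nabla u.
\end{equation}
For $q\in\Z$ let $\dot\Delta_q$ have the symbol $\chi(2^{-q}\Lambda_m)-\chi(2^{1-q}\Lambda_m)$. Then $\dot\Delta_q=\Delta_q$ for $q\ge 1$. If $f$ is smooth and has mean zero, then $\Delta_0f=\sum_{q\le 0}\dot\Delta_qf$ uniformly on $\T^M$, because $\Lambda_m\ne 0$ for $m\ne 0$. By \eqref{eq:kernel} and \eqref{eq:PP}, in every invariant norm,
\begin{equation}\label{eq:three}
\|\dot\Delta_q\PP(v,u)\|\lesssim\min\Big\{2^q\|v\otimes u\|,\ \|\dot\Delta_q(v\cdot\nabla u)\|,\ 2^{-q}\big\|\dot\Delta_q\tr([dv][du])\big\|\Big\}.
\end{equation}

\begin{Prop}\label{prop:leaves}
Let $r\ge n/2$ and $H:=|\nabla u|_\infty\|w\|_{Y^r}+\|u\|_{Y^{r+1}}|w|_\infty$. Then $\|G\|_{Y^r}\lesssim H$ and
\begin{align}
\|u(t)\|_{Y^{r+1}}&\le\|u(0)\|_{Y^{r+1}}+C\int_0^t|\nabla u|_\infty\|u\|_{Y^{r+1}}\,dt',\label{eq:u-leaves}\\
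\|w(t)\|_{Y^r}&\le\|w(0)\|_{Y^r}+C\int_0^tH\,dt'.\label{eq:w-leaves}
\end{align}
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:leaves}]
We first show that for smooth $f$,
\begin{equation}\label{eq:transport}
\|f(t)\|_\ul\le\|f(0)\|_\ul+\int_0^t\big(C|\nabla u|_\infty\|f\|_\ul+\|D_tf\|_\ul\big)\,dt'.
\end{equation}
Fix $\theta$ and write $f^\sharp(t,x):=f(t,\Phi_t(\theta)+\Om x)$. Then
\[
\p_tf^\sharp+\big(u^\sharp(t,x)-u^\sharp(t,0)\big)\cdot\nabla f^\sharp=(D_tf)^\sharp.
\]
The advecting field is divergence free and is bounded by $|\nabla u|_\infty|x|$, while $|x||\nabla\gamma|\lesssim\gamma$. Hence $I:=\int|f^\sharp|^2\gamma\,dx$ satisfies $\dot I\le C|\nabla u|_\infty I+2\sqrt I\,\|D_tf\|_\ul$. Integrating and taking the supremum over $\theta$ gives \eqref{eq:transport}, since $\Phi_t$ is onto.

Next, by the first and the third bound in \eqref{eq:three},
\[
|\Delta_0\PP(u,u)|_\infty\lesssim\sum_{q\le 0}\min\big\{2^q|u|_\infty^2,2^{-q}|\nabla u|_\infty^2\big\}\lesssim|u|_\infty|\nabla u|_\infty,
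\]
and by the first one $|\Delta_0\PP(w,u)|_\infty\lesssim|u|_\infty|w|_\infty$. For $q\ge 1$ we use, in the norm $\|\cdot\|_\ul$, the third bound for $\PP(u,u)$ and the second for $\PP(w,u)$. Together with \eqref{eq:moser} this yields
\[
\|\PP(u,u)\|_{Y^{r+1}}\lesssim|\nabla u|_\infty\|u\|_{Y^{r+1}},\qquad\|\PP(w,u)\|_{Y^r}+\|G\|_{Y^r}\lesssim H.
\]
Lemma \ref{lem:commutator} with the norms $\|\cdot\|_\ul$ and $|\cdot|_\infty$, combined with \eqref{eq:b_p} and \eqref{eq:young}, gives
\[
\sum_q2^{q(r+1)}\big\|[\Delta_q,u\cdot\nabla]u\big\|_\ul\lesssim|\nabla u|_\infty\|u\|_{Y^{r+1}},\qquad
\sum_q2^{qr}\big\|[\Delta_q,u\cdot\nabla]w\big\|_\ul\lesssim H.
\]
Since $D_t\Delta_qf=\Delta_qD_tf-[\Delta_q,u\cdot\nabla]f$, the proposition follows by applying \eqref{eq:transport} to $\Delta_qu$ and $\Delta_qw$ and summing over $q$.
\end{proof}

\section{Proofs of Theorem \ref{th:local} and Theorem \ref{th:bkm}}\label{sec:well}
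We first record two simple properties of solutions.

\begin{Lem}\label{lem:L2}
Let $l\ge 0$ and $s>s_*(l)-1$.
\begin{itemize}
\item[(i)] If $u$, $\widetilde u$ are solutions in $Q^{l,s}_\Om$ and $\nabla u$ is bounded, then $v:=\widetilde u-u$ satisfies $\|v(t)\|_0\le\|v(0)\|_0\exp\big|\int_0^t|\nabla u|_\infty\,dt'\big|$.
\item[(ii)] A sequence of solutions on $I$ with $\|u^j(t)\|_{l,s}\le K$ has a subsequence that converges in $C(I,L^2)$ to a solution with the same bound.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:L2}]
The curve $v$ is Lipschitz in $L^2$, and for almost all $t$,
\begin{equation}\label{eq:difference}
v_t=-\Pi\big(\widetilde u\cdot\nabla v+v\cdot\nabla u\big).
\end{equation}
The field $\widetilde u$ is bounded and divergence free, and $v,\nabla v\in L^2$. Approximating $v$ by trigonometric polynomials we get $(\widetilde u\cdot\nabla v,v)_0=0$, and (i) follows. In (ii) the curves $u^j$ are uniformly Lipschitz in $L^2$, and closed balls of $Q^{l,s}_\Om$ are compact in $L^2$. Thus the Arzel\`a--Ascoli theorem applies. The limit satisfies \eqref{eq:leray}, since each Fourier coefficient of $u\cdot\nabla u=\Div(u\otimes u)$ depends continuously on $u\in L^2$.
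\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Uniqueness follows from \eqref{eq:embedding} and Lemma \ref{lem:L2} (i). Take $\varepsilon=1$ and $r$ as in \eqref{eq:r}. Let $J_N$ be the projection to the modes $|m|\le N$, and consider the ordinary differential equation
\[
u^N_t=-J_N\Pi(u^N\cdot\nabla u^N),\qquad u^N(0)=J_Nu_0,
\]
in the range of $J_N\Pi$. This projection is orthogonal for each $(\cdot,\cdot)_\mu$. By Proposition \ref{prop:energy} and \eqref{eq:embedding},
\[
\Big|\frac{d}{dt}\|u^N\|_\mu^2\Big|\le C_\mu\|u^N\|_{l,s}\|u^N\|_\mu^2.
\]
The choice $\mu_q=2^{qs}$ shows that $u^N$ exists and satisfies $\|u^N\|_{l,s}\lesssim\rho$ on $[-T,T]$, $T=c/\rho$. Consequently, for every weight $\mu$,
\begin{equation}\label{eq:persistence}
\|u^N(t)\|_\mu\le C_\mu'\|u_0\|_\mu,\quad|t|\le T.
\end{equation}
As in Lemma \ref{lem:L2} (ii), a subsequence converges in $C([-T,T],L^2)$ to a solution $u$. By Fatou's lemma $u$ also satisfies \eqref{eq:persistence}.

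Let $u_0^i\to u_0$ in $Q^{l,s}_\Om$, with all norms less than $\rho$. These data form a compact set $\mathcal K$. Choose $0<q_1<q_2<\dots$ such that $\sum_{q\ge q_j}2^{2qs}\|\tD_qf\|_{(l)}^2\le 8^{-j}$ for all $f\in\mathcal K$. Put $\mu_q:=2^{qs+j(q)}$, where $j(q):=\#\{j\,|\,q_j\le q\}$. Then $\mu$ is a weight and $\|\cdot\|_\mu$ is bounded on $\mathcal K$. By \eqref{eq:persistence} the corresponding solutions take values in one closed ball of the norm $\|\cdot\|_\mu$. As $j(q)\to\infty$, this ball is compact in $Q^{l,s}_\Om$, so on it the identity map from $L^2$ to $Q^{l,s}_\Om$ is uniformly continuous. Therefore the solutions belong to $C([-T,T],Q^{l,s}_\Om)$ and, by Lemma \ref{lem:L2} (i), $u^i\to u$ in this space.

The claims about $u_t$ and $\pp$ follow from Proposition \ref{prop:algebra}. Indeed, $u_t=-\Pi\Div(u\otimes u)$, the operators $\Delta^{-1}\p_j\p_k$ are bounded in $Q^{l,s}_\Om$, and $\nabla\pp=-\PP(u,u)$.
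\end{proof}

\begin{Rem}\label{rem:smooth}
Taking $\mu_q=2^{qk}$ with $k$ large in \eqref{eq:persistence} we see that smooth data give solutions that are smooth in $(t,\theta)$ on $[-T,T]$. Applying the theorem finitely many times, we can approximate any solution on a compact interval $I$ by smooth solutions in $C(I,Q^{l,s}_\Om)$. The theorem also shows that $\|u(t)\|_{l,s}\to\infty$ as $t\to T_2$ if $T_2<\infty$.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{th:bkm}]
By Remark \ref{rem:smooth} it suffices to prove \eqref{eq:bkm} for smooth solutions. Fix $r$ as in \eqref{eq:r}, put $\beta:=\min\{1,r-n/2\}$, and let
\[
\lambda:=\log\big(e+\|u_0\|_{l,s}\big),\quad V(t):=\int_0^t|\nabla u|_\infty\,dt',\quad W:=\int_0^T\big(1+|\om|_\infty\big)\,dt.
\]
We will use the elementary inequality
\begin{equation}\label{eq:log}
\sum_{q\in\Z}\min\big\{a,2^{-\beta|q|}X\big\}\lesssim 1+a\log(e+X),\quad a,X\ge 0.
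\end{equation}

{\em Step 1: the velocity on the leaves.} Since $\Delta u_k=\sum_j\p_j\om_{jk}$, \eqref{eq:kernel} gives $|\dot\Delta_q\nabla u|_\infty\lesssim|\om|_\infty$. By \eqref{eq:kernel} for $q\le 0$ and \eqref{eq:bernstein} for $q\ge 1$, we also have $|\dot\Delta_q\nabla u|_\infty\lesssim 2^{-\beta|q|}\|u\|_{Y^{r+1}}$. From \eqref{eq:embedding} and \eqref{eq:u-leaves} we get $\log(e+\|u(t)\|_{Y^{r+1}})\lesssim\lambda+V(t)$. Thus \eqref{eq:log} implies $\dot V\lesssim(1+|\om|_\infty)(\lambda+V)$. By Gronwall's inequality,
\begin{equation}\label{eq:step1}
V(T)+\log R\lesssim\lambda e^{CW},\qquad R:=e+\sup_{[0,T]}\|u\|_{Y^{r+1}}.
\end{equation}

{\em Step 2: first derivatives across the leaves.} Let $w=\p_\nu u$ with $|\nu|=1$, and set $Z:=|w|_\infty+R^{-1}\|w\|_{Y^r}$. By \eqref{eq:three}, \eqref{eq:bernstein} and \eqref{eq:moser},
\begin{align*}
|\dot\Delta_q\PP(w,u)|_\infty&\lesssim\min\big\{|\nabla u|_\infty|w|_\infty,\ 2^{-\beta|q|}\|u\|_{Y^{r+1}}\|w\|_{Y^r}\big\}\\
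&\le Z\min\big\{|\nabla u|_\infty,\ 2^{-\beta|q|}R^2\big\}.
\end{align*}
Hence $|G|_\infty\lesssim(1+|\nabla u|_\infty\log R)Z$ by \eqref{eq:log}. Also $R^{-1}H\le(1+|\nabla u|_\infty)Z$. Integrating $D_tw=G$ along the trajectories and adding \eqref{eq:w-leaves} divided by $R$, we find
\[
Z(t)\le Z(0)+C\int_0^t\big(1+|\nabla u|_\infty\log R\big)Z\,dt'.
\]
Since $Z(0)\lesssim\|u_0\|_{l,s}$ and $T\le W$, it follows from \eqref{eq:step1} that
\begin{equation}\label{eq:step2}
\log R_1\lesssim\lambda^2e^{CW},\qquad R_1:=R+\sup_{[0,T]}\|Du\|_{Y^r}.
\end{equation}

{\em Step 3: the full norm.} Let $j\ge 0$ be the least integer such that $\kappa:=2^{-j}$ satisfies $\kappa^{r-n/2}R_1\le 1$, and put $\varepsilon:=\kappa/R_1$. Then $\log(1/\varepsilon)\lesssim\log R_1$. We mark with a prime the objects built from $\kappa\Om$ in place of $\Om$. We have $\nabla'=\kappa\nabla$, $\Pi'=\Pi$, and $S_q'=S_{q+j}$ for $q\ge 0$. Moreover $\|f\|_\ul'\le\kappa^{-n/2}\|f\|_\ul$, since $\gamma(x/\kappa)\le\gamma(x)$. Therefore
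\[
\|f\|_{Y^r}'=\|S_jf\|_\ul'+\sum_{q\ge 1}2^{qr}\|\Delta_{q+j}f\|_\ul'\lesssim|f|_\infty+\kappa^{r-n/2}\|f\|_{Y^r}.
\]
The field $u':=u/\kappa$ solves $u'_t=-\Pi(u'\cdot\nabla'u')$, and
\[
\|\nabla'u'\|_{Y^r}'+\varepsilon\|Du'\|_{Y^r}'=\|\nabla u\|_{Y^r}'+R_1^{-1}\|Du\|_{Y^r}'\lesssim 1+|\nabla u|_\infty.
\]
Proposition \ref{prop:energy}, applied with $\kappa\Om$, $\varepsilon$ and $\mu_q=2^{qs}$, now gives
$\|u(T)\|_\mu'\le e^{C(T+V(T))}\|u_0\|_\mu'$.
By \eqref{eq:mu-norm} and $\varepsilon\le\kappa\le 1$, we have $\varepsilon^{l+s}\|f\|_{l,s}\lesssim\|f\|_\mu'\lesssim\|f\|_{l,s}$. Thus
\[
\|u(T)\|_{l,s}\lesssim\varepsilon^{-l-s}e^{C(T+V(T))}\|u_0\|_{l,s},
\]
and \eqref{eq:bkm} follows from \eqref{eq:step1} and \eqref{eq:step2}.

The continuation criterion follows from \eqref{eq:bkm} and Remark \ref{rem:smooth}. It does not involve $(l,s)$, so by uniqueness neither does $T_2$. Negative times are treated by the symmetry $u(t)\mapsto-u(-t)$.
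\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:global}]
For $n=2$ smooth solutions satisfy $D_t\om=0$, so $|\om(t)|_\infty=|\om(0)|_\infty$. By Remark \ref{rem:smooth} and \eqref{eq:embedding} this holds for all solutions in $Q^{l,s}_\Om$. Now apply Theorem \ref{th:bkm}.
\end{proof}

\section{Proof of Theorem \ref{th:ill}}\label{sec:ill}
Let $e_1,e_2,\dots$ denote the standard basis vectors. In this section $\nu:=\Xi e_1$. Thus $\nu$ is not tangent to the leaves, and $\p_\nu$ has the symbol $i\eta_{m,1}$. We first construct small fields with a shear of unit size across the leaves.

\begin{Lem}\label{lem:shear}
Let $l\ge 0$. There is $C_0>0$ such that for each $\delta>0$ some divergence free trigonometric polynomial $g=(g_1,\dots,g_n)$ satisfies
\[
\p_\nu g_2(0)=1,\qquad\|\p_\nu g\|_{Y^{n/2}}\le C_0,\qquad\|g\|_{Y^{n/2+1}}+\|g\|_{l,s_*(l)}\le\delta.
\]
\end{Lem}

\begin{Rem}\label{rem:no_embedding}
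Since $\|\p_\nu g\|_{l,s_*(l)-1}\lesssim\delta$, the lemma and the closed graph theorem show that $Q^{l,s}_\Om\not\subseteq C(\T^M)$ for $s\le s_*(l)-1$, and $Q^{l,s}_\Om\not\subseteq C^1(\T^M)$ for $s\le s_*(l)$.
\end{Rem}

\begin{proof}[Proof of Lemma \ref{lem:shear}]
There is $a_0\ge 1$ such that for $b\ge a\ge a_0$ the set
\[
B:=\big\{m\in\Z^M\,\big|\,|\Lambda_m-ae_1|\le a/2,\ |\eta_m-be_1|\le b/2\big\}
\]
has $\#B\approx a^nb^d$ elements. On $B$ we have $\Lm\approx a$ and $\m\approx\eta_{m,1}\approx b$. The vector $\zeta_m:=(-\Lambda_{m,2}/\Lambda_{m,1},1,0,\dots,0)$ is orthogonal to $\Lambda_m$ and $|\zeta_m|\le\sqrt2$. Hence
\[
g^{a,b}(\theta):=\frac{1}{\#B}\sum_{m\in B}\frac{\zeta_m}{\eta_{m,1}}\sin\big(2\pi(m,\theta)\big)
\]
is divergence free and $\p_\nu g^{a,b}_2(0)=1$. The set $B\cup(-B)$ meets $O(a^n)$ of the sets $I_k$, each in $O(b^d)$ points by \eqref{eq:count}. By Lemma \ref{lem:trace},
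$\|\Delta_q\p_\nu g^{a,b}\|_\ul+b\|\Delta_qg^{a,b}\|_\ul\lesssim a^{-n/2}$.
These blocks vanish unless $2^q\approx a$. Together with Parseval's identity this gives
\[
\|\p_\nu g^{a,b}\|_{Y^{n/2}}\lesssim 1,\qquad\|g^{a,b}\|_{Y^{n/2+1}}\lesssim\frac ab,\qquad
\|g^{a,b}\|_{l,s_*(l)}\lesssim a^{l-\frac n2}\,b^{s_*(l)-1-\frac d2}.
\]
Note that $s_*(l)-1-\frac d2=\max\{\frac n2-l,0\}$. For $A\ge 1$ and $j\ge 1$ put $b_j:=4^jAa_0$. Put $a_j:=4^ja_0$ if $l<n/2$, and $a_j:=a_0$ if $l\ge n/2$. In both cases $a_j/b_j\le 1/A$ and $\|g^{a_j,b_j}\|_{l,s_*(l)}\lesssim A^{n/2}$. The fields $g^{a_j,b_j}$ have disjoint spectra, because the intervals $[b_j/2,3b_j/2]$ are disjoint. Therefore $g:=J^{-1}\sum_{j=1}^Jg^{a_j,b_j}$ has the first two properties, and
\[
\|g\|_{Y^{n/2+1}}+\|g\|_{l,s_*(l)}\lesssim A^{-1}+A^{n/2}J^{-1/2}.
\]
We choose first $A$ and then $J$ large.
\end{proof}

The main step is to show that the norm inflates near every smooth field.

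\begin{Prop}\label{prop:inflation}
Let $l\ge 0$, $s_*(l)-1<s\le s_*(l)$, and let $\bar u\in C^\infty(\T^M)$ be divergence free. There is $\tau_0>0$ with the following property. For all $\tau\in(0,\tau_0]$ and $\sigma\in(0,1)$ there is a smooth divergence free $\widetilde u_0$ with $\|\widetilde u_0-\bar u\|_{l,s}\le\sigma$ such that every solution $\widetilde u$ in $Q^{l,s}_\Om$ on $[0,\tau]$ with $\widetilde u(0)=\widetilde u_0$ satisfies $\|\widetilde u(\tau)\|_{l,s}\ge 1/\sigma$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:inflation}]
Since $\nu\notin\Om(\R^n)$, we can fix $\phi_0\in C^\infty(\T^M,\R)$ with $\nabla\phi_0(0)=e_2$ and $\p_\nu\phi_0(0)=0$. Below, $C$, $C_1$ and the small constant $c$ depend only on $\Om$, $\Xi$, $\phi_0$, $l$ and $s$. Put $R:=1+\|\bar u\|_{Y^{n/2+1}}$ and $\tau_0:=c/R$. There will be two large parameters: $K$ is chosen first, and $N$ last.

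{\em Step 1: a solution with a large shear.} Let $K\ge 1+2\|\p_\nu\bar u\|_{Y^{n/2}}+2|\p_\nu\bar u|_\infty$. Take $g$ from Lemma \ref{lem:shear} with $\delta=\sigma/(2K)$, and let $u$ be the smooth solution with the initial value $u_0:=\bar u+Kg$. Then $\|u_0-\bar u\|_{l,s}\le\sigma/2$ and $\|u_0\|_{Y^{n/2+1}}\le R$. By \eqref{eq:u-leaves} with $r=n/2$ and by \eqref{eq:moser}, for small $c$ we have
\[
\|u(t)\|_{Y^{n/2+1}}\le 2R,\qquad|\nabla u(t)|_\infty\le CR,
\]
as long as $u$ exists and $0\le t\le\tau_0$. By Theorem \ref{th:bkm}, $u$ exists and is smooth on $[0,\tau_0]$, whatever the value of $K$. The field $w=\p_\nu u$ satisfies $w_2(0,0)\ge K/2$ and $\|w(0)\|_{Y^{n/2}}\le CK$. In Proposition \ref{prop:leaves} with $r=n/2$ we have $H\le CR\|w\|_{Y^{n/2}}$. Hence $\|w\|_{Y^{n/2}}\le CK$, and
\begin{equation}\label{eq:w-bounds}
|w|_\infty\le CK,\qquad|D_tw|_\infty\le CRK\quad\text{on }[0,\tau_0].
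\end{equation}

{\em Step 2: a transported wave packet.} Let $\phi(t):=\phi_0\circ\Phi_t^{-1}$. Differentiating $D_t\phi=0$ we obtain
\[
D_t\p_j\phi=-\p_ju\cdot\nabla\phi,\qquad D_t\p_\nu\phi=-w\cdot\nabla\phi.
\]
The first equation shows that $|\nabla\phi|_\infty\le C$ on $[0,\tau_0]$, and that $|\nabla\phi-e_2|\le CRt$ at the point $\Phi_t(0)$. The second one and \eqref{eq:w-bounds} then give $|\p_\nu\phi+t\,w_2(0,0)|\le CRKt^2$ at this point. For small $c$ it follows that
\begin{equation}\label{eq:phase}
\p_2\phi(\tau)>1/2,\qquad|\p_\nu\phi(\tau)|>K\tau/4
\end{equation}
near $\Phi_\tau(0)$. Choose $\alpha_0\in C^\infty(\T^M,\R)$ with $\|\alpha_0\|_0=1$, and put $\alpha(t):=\alpha_0\circ\Phi_t^{-1}$. We take the support of $\alpha_0$ so close to $0$ that $\p_2\phi_0>1/2$ on it and \eqref{eq:phase} holds on the support of $\alpha(\tau)$. With $\nabla^\perp:=(-\p_2,\p_1,0,\dots,0)$ define
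\[
\psi:=N^{-1}\alpha\sin(N\phi),\qquad
z:=\nabla^\perp\psi={\rm Re}\Big(\big(\alpha\nabla^\perp\phi-iN^{-1}\nabla^\perp\alpha\big)e^{iN\phi}\Big).
\]
The field $z$ is divergence free. Since $\|\alpha(t)\|_0=1$ and $D_t\p_j\psi=-\p_ju\cdot\nabla\psi$, for large $N$ we have on $[0,\tau]$
\begin{equation}\label{eq:z1}
\|z\|_0\le\|\nabla\psi\|_0\le C,\qquad\|D_tz\|_0\le CR,\qquad|\nabla z|_\infty=O(N).
\end{equation}
Here and below the constant in $O(\cdot)$ may depend on $u$ and $\alpha$, but not on $N$. For large $N$ we also have
\begin{equation}\label{eq:z2}
\|z(0)\|_0^2\ge 1/9,\qquad\|z(0)\|_{l,s}\le C_1N^{l+s}.
\end{equation}
Indeed, an integration by parts shows that $\|z(0)\|_0^2\to\frac12\|\alpha_0\nabla^\perp\phi_0\|_0^2\ge\frac18$. Let $k$ be the least integer greater than $l+s$. Then $\|z(0)\|_{0,k}\le CN^k$ for large $N$, because the terms in which $\alpha_0$ is differentiated have lower order in $N$. Interpolation with $L^2$ and $\|\cdot\|_{l,s}\le C\|\cdot\|_{0,l+s}$ give the second bound.

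At time $\tau$ we apply Lemma \ref{lem:oscillation} in the Appendix with $\p=\p_2$ and with $\p=\p_\nu$. In view of \eqref{eq:phase}, for large $N$,
\begin{equation}\label{eq:z3}
\|z(\tau)\|_{-k,0}\le CN^{-k},\qquad\|z(\tau)\|_{0,-k}\le C(NK\tau)^{-k}.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{eq:z4}
\|z(\tau)\|_{-l,-s}\le\|z(\tau)\|_{-k,0}^{l/k}\|z(\tau)\|_{0,-k}^{s/k}\|z(\tau)\|_0^{1-(l+s)/k}\le CN^{-l-s}(K\tau)^{-s}.
\end{equation}

{\em Step 3: the perturbed solution.} Put $h:=\sigma N^{-l-s}/(2C_1)$ and $\widetilde u_0:=u_0+hz(0)$. By \eqref{eq:z2}, $\|\widetilde u_0-\bar u\|_{l,s}\le\sigma$. Let $\widetilde u$ be any solution in $Q^{l,s}_\Om$ on $[0,\tau]$ with this initial value, and let $v:=\widetilde u-u$. Lemma \ref{lem:L2} (i) gives $\|v(t)\|_0\le Ch$. By \eqref{eq:difference}, for almost all $t$,
\[
\frac{d}{dt}(v,z)_0=(v,D_tz)_0-(v\cdot\nabla u,z)_0+(v,v\cdot\nabla z)_0.
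\]
By \eqref{eq:z1} the right side is at most $CRh+O(Nh^2)$ in absolute value. Since $l+s>1$, we have $Nh\to 0$ as $N\to\infty$. At $t=0$ we have $(v,z)_0\ge h/9$. Hence $(v(\tau),z(\tau))_0\ge h/10$ if $c$ is small and $N$ is large. By \eqref{eq:z3} and the smoothness of $u$, $(u(\tau),z(\tau))_0=O(N^{-k})=o(h)$. So for all $N$ beyond a bound that does not depend on $\widetilde u$,
\[
h/11\le(\widetilde u(\tau),z(\tau))_0\le\|\widetilde u(\tau)\|_{l,s}\|z(\tau)\|_{-l,-s}.
\]
Now \eqref{eq:z4} gives $\|\widetilde u(\tau)\|_{l,s}\ge\sigma(K\tau)^s/C$. Since $s>0$ and $C$ does not depend on $K$, this exceeds $1/\sigma$ if $K$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ill}]
Let $X$ be the Hilbert space of divergence free fields in $Q^{l,s}_\Om$. For $j\ge 1$ let $E_j\subseteq X$ be the set of initial values of solutions on $[0,1/j]$ with $\sup_t\|u(t)\|_{l,s}\le j$. By Lemma \ref{lem:L2} (ii), $E_j$ is closed. If its interior were not empty, it would contain a smooth field $\bar u$. This contradicts Proposition \ref{prop:inflation} with $\tau\le\min\{\tau_0,1/j\}$ and $\sigma<1/j$ small. By Baire's theorem the complement of $\bigcup_j\big(E_j\cup(-E_j)\big)$ is a dense $G_\delta$-set in $X$. In view of the symmetry $u(t)\mapsto-u(-t)$, it has the required property.
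\end{proof}

\appendix

\section{Appendix}
Here we prove the commutator estimate of Section \ref{sec:spaces} and a lemma on oscillating functions used in Section \ref{sec:ill}.

\begin{proof}[Proof of Lemma \ref{lem:commutator}]
The symbol of $\Delta_q$ vanishes for $|\xi|\ge 2^{q+1}$ and, if $q\ge 1$, for $|\xi|\le 2^{q-1}$. Hence $[\Delta_q,f]\nabla_L(\Id-S_{p+2})g=0$ whenever $p\ge q$ and the frequencies of $f$ satisfy $|\xi|\le 2^{p+1}$. Likewise $[\Delta_q,S_{q-3}v]\cdot\nabla_LS_{q-3}g=0$. Writing $v=S_qv+\sum_{p>q}\Delta_pv$, we obtain
\begin{align*}
[\Delta_q,v\cdot\nabla_L]g={}&[\Delta_q,S_qv]\cdot\nabla_L(S_{q+2}-S_{q-3})g\\
&+\sum_{p=q-2}^q[\Delta_q,\Delta_pv]\cdot\nabla_LS_{q-3}g+\sum_{p>q}[\Delta_q,\Delta_pv]\cdot\nabla_LS_{p+2}g.
\end{align*}
Only $p\ge 1$ contribute to the two sums, since $S_{q-3}=0$ for $q\le 2$. Expanding the commutators, we bound the norm of the $p$-th term by $Cb_p$. If $K_q$ is the kernel of $\Delta_q$ in \eqref{eq:kernel}, then
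\[
[\Delta_q,f]F=\int_{\R^k}K_q(h)\big(f(\cdot-Lh)-f\big)F(\cdot-Lh)\,dh.
\]
We have $\|f(\cdot-Lh)-f\|_B\lesssim|h|\,\|\nabla_Lf\|_B$ and $\int|h||K_q(h)|\,dh\lesssim 2^{-q}$. Thus $\|[\Delta_q,f]F\|_A\lesssim 2^{-q}\|\nabla_Lf\|_B\|F\|_A$. Together with $\|\nabla_L\Delta_pg\|_A\lesssim 2^p\|\Delta_pg\|_A$, this bounds the first term. Finally, \eqref{eq:b_p} follows from the product inequality and the bounds stated after \eqref{eq:kernel}.
\end{proof}

\begin{Lem}\label{lem:oscillation}
Let $\p$ be the derivative along a constant vector of $\R^M$. Let $\phi\in C^\infty(\T^M,\R)$ and $f\in C^\infty(\T^M,\C)$, with $|\p\phi|\ge b>0$ on the support of $f$. Then for each integer $k\ge 1$,
\[
\limsup_{N\to\infty}N^k\big\|(1-\p^2)^{-k/2}\big(fe^{iN\phi}\big)\big\|_0\le b^{-k}\|f\|_0.
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:oscillation}]
For smooth $F$ supported in the support of $f$, the Leibniz rule gives
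\[
N^{-k}\p^k\big(e^{iN\phi}(i\p\phi)^{-k}F\big)=e^{iN\phi}\big(F-N^{-1}B_NF\big).
\]
Here $B_N$ is a differential operator whose coefficients are polynomial in $1/N$ and smooth near the support of $f$. With $F:=\sum_{j=0}^kN^{-j}B_N^jf$ we get
\[
fe^{iN\phi}=N^{-k}\p^k\big(e^{iN\phi}(i\p\phi)^{-k}F\big)+N^{-k-1}e^{iN\phi}B_N^{k+1}f.
\]
The operators $(1-\p^2)^{-k/2}\p^k$ and $(1-\p^2)^{-k/2}$ have norm at most one in $L^2$, and $\|F\|_0\to\|f\|_0$. The lemma follows.
\end{proof}

\end{document}
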